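\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[proposition]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\JJ}{\mathbf J}
\newcommand{\mm}{\mathbf m}
\newcommand{\cO}{\mathcal O}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\LT}{\operatorname{logTev}^X_{g,\Gamma}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\MV}{\operatorname{MV}}
\newcommand{\ev}{\operatorname{ev}}

\title{Logarithmic Tevelev degrees of all toric varieties in all genera}
\author{Claude}
\date{Autonomous unpublished manuscript}

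\begin{document}

\begin{abstract}
Lian and Sakran computed the genus $0$ fixed-domain logarithmic Gromov--Witten invariants of the projective bundles $\PP_{\PP^r}(\cO^s\oplus\cO(-a))$. We give a closed formula for these invariants for every smooth projective toric variety, every genus and every tangency profile. We determine exactly when they vanish, and we prove that they are enumerative in an explicit range in positive genus. For varieties of Picard rank two we obtain a hook length formula. For blow-ups of $\PP^r$ at up to $r+1$ torus-fixed points we obtain mixed Eulerian numbers, which gives the correct form of a disproved conjecture of Cela and Iribar L\'opez.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem}
Let $X$ be a smooth projective complex toric variety of dimension $r\ge1$, with torus $T=N\otimes\C^*$ and character lattice $M$. Let $R$ be the set of rays of its fan, with primitive generators $u_\rho\in N$ and boundary divisors $D_\rho$.

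\emph{Tangency data} $\Gamma$ is a list of vectors
\[
v_j=\mu_j u_{\rho(j)}\quad(j=1,\dots,m),\qquad \mu_j\in\Z_{>0},\qquad \textstyle\sum_j v_j=0.
\]
Put $m_\rho=\#\{j:\rho(j)=\rho\}$ and $\mm=(m_\rho)_{\rho\in R}$. A \emph{map of type $\Gamma$} from a smooth curve $C$ is a morphism $f:C\to X$ meeting $T$, together with distinct points $q_1,\dots,q_m$ such that $f^*D_\rho=\sum_{\rho(j)=\rho}\mu_jq_j$ for all $\rho$. Equivalently, it is a rational map $C\dashrightarrow T$ with divisor $\sum v_jq_j$, where the $q_j$ are distinct.

Fix $g\ge0$ and $n\ge1$ with $2g-2+n>0$, and assume that
\[
m=r(n+g-1).
\]
Let $\Mbar_{g,n,\Gamma}(X)$ be the space of stable logarithmic maps with contact orders $v_j$ and $n$ further ordinary markings \cite{AC,GS}. Let $\tau$ be its natural map to $\Mbar_{g,n}\times X^n$. The \emph{logarithmic Tevelev degree} \cite{CIL} is defined by
\[
\tau_*[\Mbar_{g,n,\Gamma}(X)]^{\rm vir}=\LT\cdot[\Mbar_{g,n}\times X^n].
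\]
As in \cite{LS}, the points $q_j$ are labelled and we do not divide by a symmetry factor. For $g=0$ this is the actual number of maps of type $\Gamma$ sending general points $p_1,\dots,p_n\in\PP^1$ to general points of $X$ \cite[\S2]{CIL}.

\subsection{Previous results}
Cela and Iribar L\'opez \cite{CIL} computed the genus $0$ degrees of Hirzebruch surfaces and made two conjectures in higher dimension. Lian and Sakran \cite{LS} computed the genus $0$ degrees of $\PP_{\PP^r}(\cO^s\oplus\cO(-a))$, which proves the first conjecture. They disproved the second, which concerns the blow-up of $\PP^r$ at $r$ points, and they determined the degrees of the two-point blow-up of $\PP^2$ in part of the range. To our knowledge, these are the best closed formulas known for this problem.

Without tangency conditions, the counts are known for $\PP^r$ in all genera \cite{FL,Lian}. They are known for blow-ups of $\PP^r$ at up to $r+1$ points under inequalities on the curve class \cite{CL1}; see \cite{CL2,Sec} for blow-ups along a linear space. For general toric varieties there are tropical correspondence theorems \cite{CIL,MR} and a reduction to integrals against logarithmic double ramification cycles \cite{RUK}. These translate the problem but do not evaluate it.

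\subsection{The general formula}
Choose a complete unimodular fan $\Sigma'$ in $N_\R$ such that, for every $S\subset R$, the cone $\cone(u_S)$ spanned by $\{u_\rho\}_{\rho\in S}$ is a union of cones of $\Sigma'$. Such a fan is obtained by refining a suitable rational hyperplane arrangement. If $X$ is a surface, its own fan will do.

Introduce variables $x_\rho$, and write $x^B=\prod_{\rho\in B}x_\rho$, where $B$ always denotes an $r$-element subset of $R$. For a maximal cone $\sigma\in\Sigma'$, let $\chi_{\sigma,1},\dots,\chi_{\sigma,r}\in M$ be the basis dual to its generators. Define
\[
Z_\sigma(x)=\sum_{B:\ \sigma\subset\cone(u_B)}|\det u_B|\,x^B,
\qquad
e_\sigma(x)=\prod_{k=1}^r\Big\langle\chi_{\sigma,k},\sum_\rho x_\rho u_\rho\Big\rangle,
\]
\[
F_n(x)=\sum_{\sigma}\frac{Z_\sigma(x)^n}{e_\sigma(x)},
\qquad
\Theta(x)=\sum_B(\det u_B)^2\,x^B.
\]
For example, $\PP^1$ has $F_n=(x_+^n-x_-^n)/(x_+-x_-)$ and $\Theta=x_++x_-$. Square brackets before a polynomial denote coefficient extraction.

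\begin{theorem}\label{thm:main}
The function $F_n$ is a homogeneous polynomial of degree $r(n-1)$ with nonnegative integer coefficients, independent of $\Sigma'$. For all $X$, $g$, $n$, $\Gamma$ as above,
\begin{equation}\label{eq:main}
\LT=[t_1\cdots t_m]\ F_n(x)\,\Theta(y)^g,
\qquad
x_\rho=\sum_{\rho(j)=\rho}\mu_jt_j,\quad
y_\rho=\sum_{\rho(j)=\rho}\mu_j^2t_j.
\end{equation}
In particular, writing $c_{\mm}=[x^{\mm}]F_n$,
\[
\operatorname{logTev}^X_{0,\Gamma}=c_{\mm}\prod_\rho m_\rho!\prod_j\mu_j .
\]
\end{theorem}

No inequalities on $\Gamma$ are assumed. The vanishing cases are described by the next result.

\begin{theorem}\label{thm:nonzero}
We have $\LT\ne0$ if and only if
\[
\sum_{u_\rho\in V}m_\rho\le(n+g-1)\dim V
\qquad\text{for every linear subspace }V\subset N_\R .
\]
\end{theorem}

When all $\mu_j=1$, these are the slope semistability inequalities for the torus-invariant saturated subsheaves of $T_X$, with respect to the curve class. Instability of $T_X$ was identified as a cause of vanishing in \cite[\S1.3]{CL1}. Theorem \ref{thm:nonzero} shows that, for our invariants, there is no other cause.

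\begin{theorem}\label{thm:enum}
Assume either that $g=0$, or that both of the following hold:
\begin{enumerate}
\item[(a)] $n\ge rg+2$;
\item[(b)] $\bigcap_{i=1}^n\cone(v_{S_i})=\{0\}$ whenever $S_1,\dots,S_n\subset\{1,\dots,m\}$ are pairwise disjoint.
\end{enumerate}
Let $(C,p_1,\dots,p_n)$ be any smooth pointed curve of genus $g$, and let $\xi_1,\dots,\xi_n\in X$ be general. Then exactly $\LT$ maps of type $\Gamma$ satisfy $f(p_i)=\xi_i$ for all $i$.

If moreover all $\mu_j=1$, let $\beta$ be the curve class with $\beta\cdot D_\rho=m_\rho$. Then the number of all morphisms $f:C\to X$ of class $\beta$ with $f(p_i)=\xi_i$ is $[x^{\mm}]F_n(x)\Theta(x)^g$.
\end{theorem}

Condition (b) holds if every nonzero vector lies in an open linear half-space containing fewer than $n$ of the $v_j$. For $\PP^r$ the hypotheses give exactly the range $d\ge rg+r$ of Farkas and Lian \cite{FL}; see Example \ref{ex:Pr}. In positive genus we make no claim about actual, rather than virtual, counts outside (a) and (b).

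\subsection{Two families}
We evaluate all coefficients $c_\mm$ for two families. Here $n\ge2$, and $\mm\in\Z_{\ge0}^R$ is any vector with sum $r(n-1)$. Since $F_1=1$, formula \eqref{eq:main} then gives the degrees of these families in every genus.

The varieties of Picard rank two are the projectivizations of arbitrary sums of line bundles on projective spaces \cite{Ks}.

\begin{theorem}\label{thm:rank2}
Let $\Pic X\cong\Z^2$. If some $m_\rho\ge n$, then $c_\mm=0$. Otherwise, list the classes $[D_\rho]$, each repeated $n-1-m_\rho$ times, in angular order within the effective cone. Call this list $\eta_1,\dots,\eta_{2n-2}$. Then
\[
c_\mm=(n-1)!\sum_{\pi}\ \prod_{\{a<b\}\in\pi}\frac{2\,|\det(\eta_a,\eta_b)|}{b-a+1},
\]
where $\pi$ runs over the noncrossing perfect matchings of $\{1,\dots,2n-2\}$.
\end{theorem}

The main theorem of \cite{LS} is a case in which at most one matching contributes (Example \ref{ex:LS}).

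Next let $X$ be the blow-up of $\PP^r$, $r\ge2$, at any set of torus-fixed points. For $i=0,\dots,r$, let $m_i$ be the entry of $\mm$ for the strict transform of the $i$th coordinate hyperplane. Let $k_i$ be the entry for the exceptional divisor over the fixed point not on that hyperplane, with $k_i=0$ if the point is not blown up.

Let $\Delta_l=\{z\in[0,1]^n:\sum z_i=l\}$ be the $l$th hypersimplex. Postnikov's \emph{mixed Eulerian number} $A_{d_1,\dots,d_{n-1}}$ \cite[\S16]{Po} is the mixed volume of $\Delta_1,\dots,\Delta_{n-1}$, with $\Delta_l$ repeated $d_l$ times. Throughout, mixed volumes are normalized so that $\MV(P,\dots,P)=1$ for a unimodular simplex $P$.

\begin{theorem}\label{thm:blowup}
Put $b_i=n-1-m_i-k_i$. If some $b_i<0$, then $c_\mm=0$. Otherwise
\[
c_\mm=\frac{A_{d_1,\dots,d_{n-1}}}{b_0!\cdots b_r!},
\qquad d_l=\#\{i:\ k_i<l<n-m_i\}.
\]
\end{theorem}

This replaces \cite[Conjecture 15]{CIL}, and Corollary \ref{cor:conj} says exactly when that conjecture is correct. It also settles the case of $r+1$ points, which is raised at the end of the introduction of \cite{CIL}.

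\subsection{Method}
We identify $\LT$ with the degree of a weighted Abel--Jacobi map to a power of a generalized Jacobian. This degree is computed from the equivariant class of the closure of a single subtorus. The use of $\Sigma'$ in place of the fan of $X$ avoids the excess intersections encountered in \cite{LS}.

\section{The polynomial $F_n$}

Let $H=(\C^*)^R$, and define $\psi:H\to T$ by $\psi(z)=\prod z_\rho^{u_\rho}$. Since $X$ is smooth and complete, $\psi$ is a split surjection. Its kernel $G$ is a torus with character lattice $\Pic X$, and the coordinate $z_\rho$ restricts to the character $[D_\rho]$. Put
\[
\TT=T^n/T,\qquad \Psi:H^n\xrightarrow{\ \psi^n\ }T^n\to\TT,\qquad K=\ker\Psi .
\]
Then $K$ is a subtorus of codimension $r(n-1)$ containing the diagonal copy of $H$. Let $\overline K$ be its closure in $(\C^R)^n$. The $H$-equivariant Chow ring of $\C^R$, and also of $(\C^R)^n$, is $\Z[x_\rho]$, where $x_\rho$ is the class of a coordinate hyperplane with index $\rho$.

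\begin{proposition}\label{prop:class}
The $H$-equivariant class of $\overline K$ is $F_n$.
\end{proposition}

\begin{proof}
Let $Y$ be the toric variety of $\Sigma'$, with $H$ acting through $\psi$. Let $W\subset\C^R\times Y$ be the closure of the graph of $\psi$. This is the family of orbit closures familiar from Chow quotients of toric varieties \cite{KSZ}; we prove the facts we need about it.

\emph{Step 1: every fibre of $W\to Y$ has dimension at most $|R|-r$.}
The variety $W$ is the closure of a subtorus in a toric variety. It is therefore a finite union of $H$-orbits, each containing the limit of a one-parameter subgroup $a\in\Z_{\ge0}^R$.

Let $S$ be the support of $a$, and let $\kappa\in\Sigma'$ be the cone containing $\sum a_\rho u_\rho$ in its relative interior. The limit point lies over the orbit $O_\kappa\subset Y$. By the choice of $\Sigma'$, we have $\kappa\subset\cone(u_S)$. The stabilizer of the limit point is $(\C^*)^S\cap\psi^{-1}(T_\kappa)$, where $T_\kappa$ is the subtorus spanned by $\kappa$. Since $\kappa$ lies in the span of $u_S$, this stabilizer has dimension at least $\dim\kappa$.

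So the part of $W$ over $O_\kappa$ has dimension at most $|R|-\dim\kappa$. The group $H$ acts transitively on $O_\kappa$, which has dimension $r-\dim\kappa$. The claim follows.

\emph{Step 2: the class $\gamma=[W]\in A_H^r(\C^R\times Y)=A_H^r(Y)$ restricts to $Z_\sigma$ at the fixed point $y_\sigma$.}
By Step 1, $W$ meets $\C^R\times\{y_\sigma\}$ properly. The intersection cycle is $H$-invariant, so it has the form $\sum_B\nu_B[\{z_B=0\}]$.

Let $\psi_B$ be the restriction of $\psi$ to $(\C^*)^B$, and let $W_B\subset\C^B\times Y$ be the closure of its graph. Where the coordinates outside $B$ are nonzero, the torus action identifies $W$ with $(\C^*)^{R\setminus B}\times W_B$, compatibly with the fibres over $y_\sigma$. Hence $\nu_B$ is the local degree of $W_B\to Y$ at $(0,y_\sigma)$, or zero if this point is not on $W_B$.

If the point is on $W_B$, the description of orbits in Step 1 gives $\sigma\subset\cone(u_B)$. Conversely, suppose that $\sigma\subset\cone(u_B)$. Then $\psi_B$ is an isogeny of degree $|\det u_B|$, and the part of $W_B$ over $T$ is its graph. As $t\in T$ tends to $y_\sigma$, all coordinates of $-\log|t|$ in the basis of generators of $\sigma$ tend to $+\infty$. The same then holds in the basis $u_B$, because the change of basis matrix is invertible and nonnegative. So all preimages of $t$ tend to $0$, and $\nu_B=|\det u_B|$.

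\emph{Step 3.}
Let $W_1,\dots,W_n\subset(\C^R)^n\times Y$ be the $n$ pullbacks of $W$. Every component of $\bigcap W_i$ has dimension at least $r+n(|R|-r)$. By Step 1, the part of the intersection over $Y\setminus T$ has smaller dimension. A splitting of $\psi$ identifies the part over $T$ with $\overline G^{\,n}\times T$.

Thus $\bigcap W_i$ is irreducible of the expected dimension. It contains $K$ as a dense open subset, along which the intersection is transverse, and it maps properly and birationally onto $\overline K$. The equivariant Euler class of $T_{y_\sigma}Y$ is $e_\sigma$. The localization formula \cite{EG} now gives
\[
[\overline K]=\int_Y\gamma^n=\sum_\sigma\frac{Z_\sigma^n}{e_\sigma}.\qedhere
\]
\end{proof}

The class of an invariant subvariety of a torus representation is a nonnegative integer combination of classes of coordinate subspaces of the same dimension \cite[\S8.5]{MiS}. This proves the first sentence of Theorem \ref{thm:main}. We also see that $F_1=1$.

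\section{The weighted Abel--Jacobi map}

Fix any smooth pointed curve $(C,p_1,\dots,p_n)$ of genus $g$. Put $P=\sum p_i$ and $U=C\setminus P$. Let $J$ be the generalized Jacobian, which parametrizes line bundles of degree $0$ trivialized along $P$ \cite[Ch.~V]{Se}. Put $\JJ=N\otimes J$ and $A=N\otimes\Pic^0C$. There is an exact sequence
\[
0\to\TT\to\JJ\to A\to0,
\qquad \dim\JJ=r(n+g-1)=m.
\]
A point of $\JJ$ is a $T$-torsor $L$ of degree $0$ on $C$ together with points $\xi_i\in L_{p_i}$, up to isomorphism.

For $q\in C^m$, the $T$-torsor $L_q=\cO(\sum v_jq_j)$ has a tautological rational section $s_q$ with divisor $\sum v_jq_j$. Define
\[
\alpha:C^m\to A,\quad q\mapsto L_q,
\qquad\qquad
\Phi:U^m\to\JJ,\quad q\mapsto\big(L_q,\,s_q(p_1),\dots,s_q(p_n)\big).
\]
Thus $\Phi(q)=(L,\xi)$ if and only if $L$ has a rational section with divisor $\sum v_jq_j$ and value $\xi_i$ at each $p_i$. Such a section is unique. In particular, for $\xi\in T^n$:
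\begin{equation}\label{eq:fibre}
\parbox{0.82\textwidth}{the maps of type $\Gamma$ with $f(p_i)=\xi_i$ correspond bijectively to the points with distinct coordinates in the fibre of $\Phi$ over $[\xi]\in\TT\subset\JJ$.}
\end{equation}

We have $\Phi(q)=\sum v_j\otimes\iota(q_j)$, where $\iota:U\to J$ is the Abel--Jacobi map for some base point. Pullback by $\iota$ identifies the invariant $1$-forms on $J$ with $H^0(K_C+P)$ \cite[Ch.~V]{Se}. So the invariant $1$-forms on $\JJ$ are the elements $\omega\in M\otimes H^0(K_C+P)$, and
\begin{equation}\label{eq:diff}
\Phi^*\omega=\sum_j\operatorname{pr}_j^*\langle\omega,v_j\rangle .
\end{equation}
The pullback of $\omega$ to the $i$th factor of $T^n$ is given by $\operatorname{Res}_{p_i}\omega\in M_\C$.

Write $\deg\Phi$ for the number of points in a general fibre. It is zero if $\Phi$ is not dominant.

\begin{proposition}\label{prop:degree}
The number $\deg\Phi$ equals the right side of \eqref{eq:main}.
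\end{proposition}

\begin{proof}
Let $t_j\in H^2(C^m)$ be the point class of the $j$th factor, and define $x_\rho,y_\rho$ as in \eqref{eq:main}. We show that both numbers equal
\begin{equation}\label{eq:integral}
\int_{C^m}\alpha^*[{\rm pt}]\cdot F_n(x).
\end{equation}

\emph{Step 1: evaluation of \eqref{eq:integral}.}
Choose a basis of $N$, and write $v_j^k$ for the coordinates of $v_j$. Let $a_l,b_l$ $(1\le l\le g)$ be a symplectic basis of $H^1(C,\Z)$, with pullbacks $a_{l,j},b_{l,j}$ from the $j$th factor. Then
\[
\alpha^*[{\rm pt}]=\prod_{l=1}^g\ \prod_{k=1}^r\Big(\sum_jv_j^ka_{l,j}\Big)\Big(\sum_jv_j^kb_{l,j}\Big).
\]
The $l$th factor is a sum, over pairs of $r$-subsets $I,I'\subset\{1,\dots,m\}$, of terms
\[
\pm\det v_I\det v_{I'}\prod_{j\in I}a_{l,j}\prod_{j\in I'}b_{l,j}.
\]
The term with $I=I'$ equals $(\det v_I)^2t^I$.

Now multiply by a monomial in the $t_j$ and integrate. A term containing one of $a_{l,j},b_{l,j}$ without the other contributes zero. So only the terms with $I=I'$ in every factor contribute. Since $\sum_I(\det v_I)^2t^I=\Theta(y)$, the integral \eqref{eq:integral} is the right side of \eqref{eq:main}.

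\emph{Step 2: a cycle on a fibre of $\alpha$.}
If $\alpha$ is not surjective, then \eqref{eq:integral} and $\deg\Phi$ both vanish. Otherwise take a general $L\in A$ and put $Q=\alpha^{-1}(L)$. It is smooth and projective of pure dimension $d=r(n-1)$. Since $L$ is general, each locus in $C^m$ on which $e$ specified coordinates lie in $P$ meets $Q$ in dimension at most $d-e$. Hence
\[
E_{i\rho}=\sum_{\rho(j)=\rho}\mu_j\{q_j=p_i\}\big|_Q
\]
are effective divisors, and any $e$ of them meet in dimension at most $d-e$. The cohomology class of $E_{i\rho}$ is $x_\rho$.

Let $\mathcal E=\bigoplus_{i,\rho}\cO(E_{i\rho})$, with its tautological section $s$. Let $\mathcal E^\times\subset\mathcal E$ be the $H^n$-torsor on which all coordinates are nonzero.

Trivialize each $L_{p_i}$. Then $\Phi$ restricts to a map $\phi:Q\cap U^m\to\TT$, and $\deg\phi=\deg\Phi$. By the seesaw principle, the family $(L_q)_{q\in Q}$ is isomorphic to the constant family $L$ locally on $Q$. Under such an isomorphism, $q\mapsto s_q(p_i)$ is a rational map to $T$ with divisor $\sum_\rho u_\rho E_{i\rho}$.

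So in local trivializations of the $\cO(E_{i\rho})$, the ratio $\phi/\Psi(s)$ extends to a regular map to $\TT$. Equivalently, there is a $\Psi$-equivariant morphism $\tilde\phi:\mathcal E^\times\to\TT$ with $\tilde\phi\circ s=\phi$. Since $\Psi$ splits, we can choose the local trivializations so that $\tilde\phi=\Psi$.

For $\xi\in\TT$, the preimage $\tilde\phi^{-1}(\xi)$ is a $K$-torsor over $Q$. Its closure $\mathcal K_\xi\subset\mathcal E$ is the associated bundle with fibre $\overline K$.

The $K$-equivariant class of $\overline K$ is a polynomial $\widetilde F(x_{i\rho})$ in the classes of the coordinate hyperplanes. Restricting to the diagonal $H\subset K$ and using Proposition \ref{prop:class} gives $\widetilde F|_{x_{i\rho}=x_\rho}=F_n$. The class of $\mathcal K_\xi$ is obtained by substituting $[E_{i\rho}]$ for $x_{i\rho}$. Therefore
\[
\deg s^*[\mathcal K_\xi]=\int_Q\widetilde F([E_{i\rho}])=\int_QF_n(x),
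\]
which is \eqref{eq:integral}.

\emph{Step 3: the boundary does not contribute.}
Cover $Q$ by finitely many of the trivializations just chosen. In each of them, $s$ is a map to $(\C^R)^n$, and $s^{-1}(\mathcal K_\xi)=s^{-1}(h\overline K)$ for any $h\in H^n$ with $\Psi(h)=\xi$.

Let $O\subset(\C^R)^n$ be an $H^n$-orbit of codimension $e>0$. By Step 2, $\dim s^{-1}(O)\le d-e$. The set $\overline K\cap O$ lies in $\overline K\setminus K$, so it has codimension at least $d+1-e$ in $O$. By Kleiman's transversality theorem \cite{Kl}, $s^{-1}(O\cap h\overline K)$ is empty for general $h$.

Thus $s^{-1}(\mathcal K_\xi)=\phi^{-1}(\xi)$ as schemes for general $\xi$. By generic smoothness this consists of $\deg\Phi$ reduced points. Hence \eqref{eq:integral} equals $\deg\Phi$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:nonzero}}

Theorem \ref{thm:main} follows from Proposition \ref{prop:degree} and the next statement.

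\begin{proposition}\label{prop:virtual}
We have $\LT=\deg\Phi$.
\end{proposition}

\begin{proof}
If $g=0$, then $\JJ=\TT$. A general fibre of $\Phi$ avoids the diagonals for dimension reasons, so \eqref{eq:fibre} applies. If $g>0$, the points of $\TT$ are special points of $\JJ$. We reach a general point by deforming $X\times C$ to a nontrivial $X$-bundle.

\emph{Step 1: passing to $X\times C$.}
Give $C$ the trivial logarithmic structure. Consider stable logarithmic maps to $X\times C$ of genus $g$, of degree one over $C$, with contact orders $v_j$ and $n$ ordinary markings. We claim that their invariant with $n$ point insertions is $\LT$.

We use the product formula of Lee and Qu \cite{LQ}. It states that, if one factor has trivial logarithmic structure, the virtual class for a product pushes forward to the product of the two virtual classes, pulled back along the diagonal of $\Mbar_{g,n+m}$.

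The space $\Mbar_{g,n+m}(C,[C])$ is the Fulton--MacPherson space of $C$, which is smooth of the expected dimension $n+m$. Its locus $\{\ev_i=p_i,\ i\le n\}$ is the fibre of $\Mbar_{g,n+m}\to\Mbar_{g,n}$ over $(C,p_1,\dots,p_n)$. So the factor $C$ contributes the pullback of the degree one point class of $\Mbar_{g,n}$. This proves the claim.

\emph{Step 2: deformation.}
Let $\mathcal L$ be a Poincar\'e $T$-torsor on $C\times A$, and let $\mathcal X=\mathcal L\times^TX$, with its fibrewise toric boundary. This is a smooth, logarithmically smooth, projective family over $A$. Its fibres are $X$-bundles $X_L\to C$, with $X_0=X\times C$. A curve class on $X_L$ is determined by its degrees over $C$ and on the boundary divisors. By deformation invariance (\cite{GS}, \cite[Appendix A]{MR}), the invariant of Step 1 can be computed on any $X_L$.

Let $\mathcal M$ be the space of stable logarithmic maps to fibres of $\mathcal X\to A$ with these discrete data, such that the $i$th ordinary marking lies over $p_i\in C$ for each $i$.

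\emph{Step 3: $\mathcal M$ is logarithmically smooth over $\C$.}
We check the lifting criterion for a strict small extension $S\subset S'$ of Artinian local logarithmic schemes, with ideal $I$. An $S$-point consists of a logarithmic curve $\widetilde C$, a point $L\in A(S)$ and a map $f:\widetilde C\to X_L$.

The induced map $c:\widetilde C\to C$ has degree one, and both curves have genus $g$. So the closed fibre $\widetilde C_0$ is $C$ with rational trees attached, and $c$ identifies the $n$-pointed stabilization with $(C,p_1,\dots,p_n)$. The stabilization morphism $\mathfrak M_{g,n+m}\to\Mbar_{g,n}$ is logarithmically smooth, since smooth-locally on the source it is a composition of forgetful maps. Hence $(\widetilde C,c)$ extends to some $(\widetilde C',c')$ over $S'$.

Choose any extension $L'$ of $L$. The bundle $X_{L'}$ is logarithmically smooth over $C\times S'$. Its relative logarithmic tangent bundle is $N\otimes\cO$, trivialized by the action of $T$. So $f$ extends locally over $c'$, and any two local extensions differ by the infinitesimal action of $T$. These differences define the obstruction class in
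\[
N\otimes H^1(\widetilde C_0,\cO)\otimes I.
\]
Changing the transition functions of $L'$ by a class $\theta\in N\otimes H^1(C,\cO)\otimes I$ changes the obstruction by $\pm c^*\theta$. The map $c^*:H^1(C,\cO)\to H^1(\widetilde C_0,\cO)$ is an isomorphism. So the obstruction vanishes for a suitable $L'$.

\emph{Step 4: counting.}
By Step 3, the open set $\mathcal M^\circ$ with trivial logarithmic structure is smooth and dense in $\mathcal M$. It parametrizes points $q\in U^m$ with distinct coordinates, together with a rational section of $\mathcal L|_{C\times\alpha(q)}$ with divisor $\sum v_jq_j$. Its dimension is $m+r=rg+rn$. This is also the dimension of the target of
\[
\ev:\mathcal M\to\mathcal X_{p_1}\times_A\dots\times_A\mathcal X_{p_n}.
\]
Hence the fibre over a general point $(L,\xi)$ lies in $\mathcal M^\circ$ and is finite and reduced. Its points have no automorphisms, and they correspond bijectively to the points of a general fibre of $\Phi$.

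This fibre is the locus cut out by the $n$ point conditions in the space of stable logarithmic maps to $X_L$. That space has virtual dimension $n(r+1)$. At each point of the fibre its tangent space has dimension at most $n(r+1)$, because the fibre is reduced and finite. So it is unobstructed there, and its evaluation map to $X_L^n$ is \'etale there. Each of the $\deg\Phi$ points therefore contributes $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonzero}]
Let $E=H^0(K_C+P)^*$, which has dimension $h=n+g-1$. Evaluation at $q\in U$ defines a vector $w(q)\in E$ up to scale, and these vectors span $E$.

We have $\deg\Phi\ne0$ if and only if $d\Phi$ is invertible somewhere. By \eqref{eq:diff}, this means that the vectors $v_j\otimes w(q_j)$ form a basis of $N\otimes E$ for some $q\in U^m$.

The determinant $\det(v_1\otimes w_1,\dots,v_m\otimes w_m)$ is multilinear in $w_1,\dots,w_m\in E$. So it is nonzero for some choice $w_j=w(q_j)$ if and only if it is nonzero for some choice of the $w_j$ from a fixed basis of $E$. The latter holds if and only if the list $v_1,\dots,v_m$ can be partitioned into $h$ linearly independent sublists.

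By the matroid partition theorem \cite{Ed}, such a partition exists if and only if every sublist $S$ satisfies $|S|\le h\operatorname{rank}S$. This is the stated condition.
\end{proof}

\section{Enumerativity}

The following lemma is in the spirit of the unobstructedness arguments of Lian and Pandharipande \cite{LP}.

\begin{lemma}\label{lem:submersion}
Assume $n\ge rg+2$. Let $w_1,\dots,w_{m'}\in N$. Let $T_1,\dots,T_n\subset T$ be subtori, exactly $n'$ of which are nontrivial, and suppose that $m'+\sum\dim T_i\le m-n'$. Fix $c\in\JJ$ and define
\[
\Phi':U^{m'}\times\prod_iT_i\to\JJ,
\qquad
(q,\theta)\mapsto c+\sum_jw_j\otimes\iota(q_j)+[\theta].
\]
For general $\xi\in\TT$, the differential of $\Phi'$ is surjective at every point over $\xi$. In particular, if the source has dimension less than $m$, there are no such points.
\end{lemma}

\begin{proof}
Stratify $\Phi'^{-1}(\TT)$ by smooth varieties and apply generic smoothness to each stratum. At every point $(q,\theta)$ over a general $\xi$, the image of $d\Phi'$ then contains $\operatorname{Lie}\TT$. The annihilator of this image is
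\[
\Omega=\big\{\omega\in M\otimes H^0(K_C+P):\ \langle\omega,w_j\rangle(q_j)=0\ \ \forall j,\quad \operatorname{Res}_{p_i}\omega\perp\operatorname{Lie}T_i\ \ \forall i\big\}.
\]
It annihilates $\operatorname{Lie}\TT$, so every element of $\Omega$ is holomorphic. The dimension hypothesis gives $\dim\Omega\ge n'$. Suppose that $\Omega\ne0$.

Let $P_0$ be the sum of the $n_0=n-n'$ points $p_i$ for which $T_i$ is trivial. If $\varphi\in H^0(\cO(P_0))$ and $\omega\in\Omega$, then $\varphi\omega$ has at most simple poles, all on $P_0$, and it satisfies the conditions at the $q_j$. Thus $\varphi\Omega\subset\Omega$. Multiplication by $\varphi$ has an eigenvector in $\Omega$, so $\varphi$ is constant. By Riemann--Roch, $n_0\le g$.

Let $D$ be the reduced divisor supported on the $q_j$ with $w_j\ne0$. Choose a nonzero $\chi\in M$ which is nonzero on all these $w_j$. Then
\[
\Omega\cap\big(\chi\otimes H^0(K_C)\big)=\chi\otimes H^0(K_C-D),
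\qquad
\chi\otimes H^0(K_C+P_0-D)\subset\Omega .
\]
Since $\Omega$ consists of holomorphic forms, $H^0(K_C+P_0-D)=H^0(K_C-D)$. By Riemann--Roch, $h^0(D)-h^0(D-P_0)=n_0$, and so $h^0(D)\ge n_0$.

We claim that $h^0(K_C-D)\le g+1-n_0$. If $h^0(K_C-D)=0$, this follows from $n_0\le g$. Otherwise it follows from Clifford's inequality $h^0(D)+h^0(K_C-D)\le g+1$. Consequently
\[
n'\le\dim\Omega\le(r-1)g+h^0(K_C-D)\le rg+1-n_0 .
\]
This says $n\le rg+1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:enum}]
We show that, for general $\xi\in\TT$, the fibre $\Phi^{-1}(\xi)$ consists of $\deg\Phi$ points, all with distinct coordinates. This is clear for $g=0$, so assume (a) and (b).

Lemma \ref{lem:submersion}, applied to $\Phi$, shows that $\Phi$ is \'etale along $\Phi^{-1}(\xi)$. Applied to the restrictions of $\Phi$ to the diagonals $q_j=q_k$, it shows that the fibre avoids these diagonals.

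Let $\mathcal G\subset C^m\times\JJ$ be the closure of the graph of $\Phi$. We claim that it contains no point $(q,\xi)$ with $q\notin U^m$. Suppose it does. Choose a holomorphic arc $q(\epsilon)$ with $q(0)=q$, with $q(\epsilon)\in U^m$ for $\epsilon\ne0$, and with $\Phi(q(\epsilon))\to\xi$. Put $S_i=\{j:q_j=p_i\}$. Let $z_i$ be a local coordinate at $p_i$. For $j\in S_i$, let $a_j>0$ be the order of vanishing of $z_i(q_j(\epsilon))$.

For $p'$ near $p_i$, the value at $p_i$ of the tautological section of $\cO(p')$ vanishes to first order at $p'=p_i$. So $\iota(p')$ is the sum of two terms: the image of $z_i(p')$ under the $i$th coordinate homomorphism $\C^*\to J$, and a map $\iota_i(p')$ which is holomorphic at $p_i$. It follows that $\Phi(q(\epsilon))$ is the sum of a map holomorphic at $\epsilon=0$ and the class of
\[
\theta(\epsilon)=\Big(\prod_{j\in S_i}z_i(q_j(\epsilon))^{v_j}\Big)_{i=1}^n\in T^n .
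\]
Hence $\theta(\epsilon)$ converges in $T^n/T$. This forces $\sum_{j\in S_i}a_jv_j$ to be independent of $i$. By (b), the common value is zero.

Let $T_i$ be the subtorus spanned by $v_{S_i}$. For nonempty $S_i$, the relation just found gives $1\le\dim T_i\le|S_i|-1$. Also $\theta(\epsilon)$ converges in $\prod T_i$. Passing to the limit, $\xi$ lies in the image of the map $\Phi'$ of Lemma \ref{lem:submersion} formed from these $T_i$, the vectors $v_j$ with $j\notin\bigcup S_i$, and the constant $c=\sum_i\sum_{j\in S_i}v_j\otimes\iota_i(p_i)$.

The source of this map has dimension at most $m-n'$, and $n'\ge1$. Only finitely many such maps occur, so this contradicts the lemma. The claim is proved.

Thus $\mathcal G\to\JJ$ is proper, and it is \'etale along its fibre over $\xi$, which is $\Phi^{-1}(\xi)$. It is therefore finite \'etale over a neighbourhood of $\xi$, and the fibre has $\deg\Phi$ points. The first assertion follows from \eqref{eq:fibre} and Proposition \ref{prop:virtual}.

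Now let all $\mu_j=1$, and let $f$ be any morphism of class $\beta$ with $f(p_i)=\xi_i$. Ordering the points of each divisor $f^*D_\rho$ gives a point of $\Phi^{-1}(\xi)$, whose coordinates must be distinct. So each $f$ is counted exactly $\prod m_\rho!$ times. Dividing \eqref{eq:main} by this factor gives $[x^\mm]F_n\Theta^g$.
\end{proof}

\section{The coefficients of $F_n$}

Let $n\ge2$, and let $\mm\in\Z_{\ge0}^R$ have sum $r(n-1)$. Let $\epsilon_1,\dots,\epsilon_n$ be the standard basis of $\Z^n$. The character lattice of $G^n/G$ is the tensor product of $\Pic X$ with the sum-zero sublattice of $\Z^n$. Consider the lattice simplices
\[
P_\rho=\operatorname{conv}\{[D_\rho]\otimes(\epsilon_i-\epsilon_1):1\le i\le n\}.
\]

\begin{proposition}\label{prop:mv}
If some $m_\rho\ge n$, then $c_\mm=0$. Otherwise, choose general linear subspaces $\Lambda_\rho\subset\PP^{n-1}$ of dimension $m_\rho$. Then $c_\mm$ is the number of points $(h_1,\dots,h_n)\in G^n/G$ with
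\[
[z_\rho(h_1):\dots:z_\rho(h_n)]\in\Lambda_\rho\quad\text{for all }\rho .
\]
It equals the mixed volume of the $P_\rho$, with $P_\rho$ repeated $n-1-m_\rho$ times.
\end{proposition}

\begin{proof}
In the variable $x_\rho$, each $Z_\sigma$ has degree at most $1$ and each $e_\sigma$ has degree at least $1$. So $F_n$ has degree at most $n-1$ in $x_\rho$.

The torus $H$ acts freely on $(\C^n\setminus0)^R$ with quotient $(\PP^{n-1})^R$, and the $x_\rho$ descend to the hyperplane classes. By Proposition \ref{prop:class}, the closure of $K/H=G^n/G$ in this quotient has class $F_n$. Its intersection number with $\prod\Lambda_\rho$ is therefore $c_\mm$. By Kleiman's theorem, the intersection is transverse and lies in $G^n/G$.

The intersection is defined by $n-1-m_\rho$ general equations with Newton polytope $P_\rho$, for each $\rho$. The last statement is thus Bernstein's theorem \cite{Be}.
\end{proof}

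\begin{example}\label{ex:Pr}
For $\PP^r$, all the $P_\rho$ are the same unimodular simplex. So $c_\mm=1$ whenever all $m_\rho\le n-1$.

Take all $\mu_j=1$ and all $m_\rho=d$, so that $(r+1)d=r(n+g-1)$. Condition (a) of Theorem \ref{thm:enum} is equivalent to $d\ge rg+r$, and also to $n\ge d+2$. It implies (b), because every nonzero vector lies in an open half-space containing only one ray. Here $\Theta$ is a sum of $r+1$ squarefree monomials. So the count is $(r+1)^g$, as in \cite{FL}.

For $r=g=d=1$ and $n=2$, condition (b) holds and the formula gives $2$, but there are no maps. Thus (a) cannot be weakened to $n\ge rg+1$.
\end{example}

\subsection{Picard rank two}
We use the mixed subdivision formula \cite{HS}. Let $A_1,\dots,A_d\subset\R^d$ be finite sets, with a real height assigned to each point of each set. For a linear functional $y$, let $A_a^y\subset A_a$ be the subset on which the height plus $y$ is minimal. Then the mixed volumes of the convex hulls satisfy
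\begin{equation}\label{eq:HS}
\MV(A_1,\dots,A_d)=\sum_y\MV(A_1^y,\dots,A_d^y).
\end{equation}
Only finitely many terms are nonzero, and a term vanishes if some $A_a^y$ is a single point.

\begin{proof}[Proof of Theorem \ref{thm:rank2}]
By Proposition \ref{prop:mv}, we must compute the mixed volume $V(\eta_1,\dots,\eta_{2n-2})$ of the sets $A_a=\{\eta_a\otimes(\epsilon_i-\epsilon_1)\}_{i=1}^n$. Since $X$ is projective, the $\eta_a$ lie in an open half-plane. For any vectors in angular order in an open half-plane, we prove that
\begin{equation}\label{eq:rec}
V(\eta_1,\dots,\eta_{2n-2})=\sum_a|\det(\eta_a,\eta_{a+1})|\ V(\eta_1,\dots,\widehat{\eta_a},\widehat{\eta_{a+1}},\dots,\eta_{2n-2}),
\end{equation}
where $V(\emptyset)=1$.

Both sides are continuous and positively homogeneous of degree one in each $\eta_a$. They are also invariant under linear maps of determinant $\pm1$. So we may assume that $\eta_a=(1,s_a)$ with $s_1<\dots<s_{2n-2}$.

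Give the $i$th point of $A_a$ the height $is_a^2$. A functional $y$ is a list of affine functions $y_1=0,y_2,\dots,y_n$ of one variable. Put $f_i(s)=is^2+y_i(s)$. Then $A_a^y$ corresponds to the set of indices $i$ minimizing $f_i(s_a)$. Call $s\in\R$ a \emph{tie} of $f_1,\dots,f_n$ if $\min_if_i(s)$ is attained at least twice. The functional $y$ contributes to \eqref{eq:HS} only if every $s_a$ is a tie.

The function
\[
\delta=f_n-\min_{i<n}f_i=\max_{i<n}(f_n-f_i)
\]
is strictly convex, so it has at most two zeros. The ties of $f_1,\dots,f_n$ are the zeros of $\delta$, together with those ties of $f_1,\dots,f_{n-1}$ at which $\delta>0$. By induction there are at most $2n-2$ ties.

Suppose that all $s_a$ are ties, so that this bound is attained. Then $\delta$ has two zeros. It is negative between them, so there are no ties between them, and they are consecutive points $s_a,s_{a+1}$. The remaining $s_b$ are exactly the ties of $f_1,\dots,f_{n-1}$. Hence a single index $i<n$ attains $\min_{i<n}f_i$ throughout $[s_a,s_{a+1}]$, and
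\[
f_n=f_i+(n-i)(s-s_a)(s-s_{a+1}).
\]

Conversely, suppose $f_1,\dots,f_{n-1}$ have ties at all $s_b$ with $b\ne a,a+1$. They have no other ties, so the displayed formula defines $f_n$. Outside $[s_a,s_{a+1}]$ we have $f_n>f_i$, so the minimizing sets at the other $s_b$ are unchanged. At $s_a$ and $s_{a+1}$ the minimizing set is $\{i,n\}$.

By induction, every $A_b^y$ for such a $y$ consists of two points. The contribution of $y$ is the absolute determinant of the corresponding edge vectors. The only edge vectors involving $\epsilon_n$ are $\eta_a\otimes(\epsilon_n-\epsilon_i)$ and $\eta_{a+1}\otimes(\epsilon_n-\epsilon_i)$. So the contribution is $|\det(\eta_a,\eta_{a+1})|$ times that of $(y_1,\dots,y_{n-1})$. This proves \eqref{eq:rec}.

Iterating \eqref{eq:rec} gives a sum over all ways of successively deleting adjacent pairs. Such a sequence of deletions is the same as a noncrossing perfect matching, together with an ordering of its arcs in which each arc comes after all arcs nested inside it. An arc $\{a<b\}$ encloses $(b-a+1)/2$ arcs, counting itself. By the hook length formula for forests \cite[\S5.1.4, Exercise 20]{Kn}, the number of orderings is $(n-1)!\prod 2/(b-a+1)$.
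\end{proof}

\begin{example}\label{ex:LS}
Take $X=\PP_{\PP^r}(\cO^s\oplus\cO(-a))$, in the notation of \cite{LS}, and suppose all $m_j\le n-1$. The divisor classes in angular order are $\zeta_2-a\zeta_1$, $\zeta_2$, $\zeta_1$. In the list $\eta$, the first occurs $n-1-m_0$ times and the second occurs $k_0=s(n-1)-\sum_{j\ge r+2}m_j$ times.

An arc inside one of the three blocks contributes zero. So at most one matching contributes. It has
\begin{itemize}
\item $k_0-m_0$ arcs of weight $a$ between the first two blocks;
\item $m_0$ arcs of weight $1$ between the last two blocks;
\item $n-1-k_0$ arcs of weight $1$ between the outer blocks.
\end{itemize}
It exists exactly when $m_0\le k_0\le n-1$. Its orderings are the shuffles of the first two groups of arcs. Thus $c_\mm=a^{k_0-m_0}\binom{k_0}{m_0}$ in this range, and $c_\mm=0$ otherwise. This is the main theorem of \cite{LS}, including its vanishing conditions.
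\end{example}

\subsection{Blow-ups of projective space}
We use three standard facts about cycles in a torus.
\begin{enumerate}
\item[(i)] Tropicalization commutes with generically finite push-forward along a homomorphism of tori \cite{ST}.
\item[(ii)] If the codimensions of several cycles add up to the dimension of the torus, their general translates meet in a number of points equal to the degree of the stable intersection of their tropicalizations \cite[\S3.6]{MS}.
\item[(iii)] In a stable intersection of tropical hypersurfaces, the weight of a cone is the mixed volume of the corresponding faces of the Newton polytopes \cite[\S4.6]{MS}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:blowup}]
A fan $\Sigma'$ suitable for the blow-up at all $r+1$ points is suitable for any subset of them. By the definition of $F_n$, omitting a blow-up amounts to setting its variable equal to zero. So we may assume that all $r+1$ points are blown up. By Proposition \ref{prop:mv}, we may also assume that all $m_i,k_i\le n-1$.

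Let $E_i$ be the exceptional classes, and let $\zeta$ be the hyperplane class minus $\sum E_i$. Then $\zeta,E_0,\dots,E_r$ is a basis of $\Pic X$. The strict transform of the $i$th hyperplane has class $\zeta+E_i$.

Let $\mathbb S\subset\PP^{n-1}$ be the dense torus. By Proposition \ref{prop:mv}, $c_\mm$ counts the points $(z,z_0,\dots,z_r)\in\mathbb S^{r+2}$ with
\[
z_i\in\Lambda_i,\qquad z\,z_i\in\Lambda_i'\qquad(i=0,\dots,r).
\]
Here $\Lambda_i,\Lambda_i'$ are the intersections with $\mathbb S$ of general linear spaces of dimensions $k_i,m_i$.

Consider the division map $\Lambda_i'\times\Lambda_i\to\mathbb S$. If $b_i<0$, its nonempty fibres are infinite, so the finite solution set is empty. Assume now that all $b_i\ge0$, and let $\mathcal R_i$ be the push-forward of the fundamental cycle under this map. We may replace each $\Lambda_i'$ by a general translate. So $c_\mm$ is the intersection number of general translates of $\mathcal R_0,\dots,\mathcal R_r$.

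The tropicalization of a general $k$-plane consists of the cones $\cone(\epsilon_I)\subset\R^n/\R(1,\dots,1)$ with $|I|=k$, each of weight one. Under division, the product cones map to the cones $\cone(\epsilon_{I'},-\epsilon_I)$ with $|I'|=m_i$ and $|I|=k_i$. If $I$ and $I'$ meet, the dimension drops. The cones with $I\cap I'=\emptyset$ are unimodular of dimension $m_i+k_i$, and their relative interiors are disjoint.

Write $y_{(1)}\le\dots\le y_{(n)}$ for the sorted coordinates of $y$. By (i),
\[
\operatorname{trop}\mathcal R_i=\{y:\ y_{(k_i+1)}=\dots=y_{(k_i+b_i+1)}\},\qquad\text{with weight one.}
\]

Let $\gamma_l$ be the tropical hypersurface of $\Delta_l$. We use the identity
\begin{equation}\label{eq:window}
\gamma_{k+1}\cdots\gamma_{k+b}=b!\cdot\{y:\ y_{(k+1)}=\dots=y_{(k+b+1)}\},
\end{equation}
which appears in the work of Berget, Spink and Tseng \cite{BST}. Here is a proof.

The face of $\Delta_l$ minimizing $y$ is a point unless $y_{(l)}=y_{(l+1)}$. So by (iii), a cone of codimension $b$ in the braid fan has weight zero unless $y_{(k+1)}=\dots=y_{(k+b+1)}$ on it. In that case the relevant faces are translates of the $b$ hypersimplices in $\R^{b+1}$. Their mixed volume is $A_{1,\dots,1}=b!$ by \cite[Theorem 16.3]{Po}. This proves \eqref{eq:window}.

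Combining (ii), (iii) and \eqref{eq:window}, we obtain
\[
c_\mm\prod_ib_i!=\deg\prod_{i=0}^r\gamma_{k_i+1}\cdots\gamma_{k_i+b_i}=\deg\prod_l\gamma_l^{d_l}=A_{d_1,\dots,d_{n-1}}.\qedhere
\]
\end{proof}

For the blow-up at $r$ points, \cite[Conjecture 15]{CIL} predicts that a nonzero $c_\mm$ equals $\prod_i\binom{n-1-m_i}{k_i}$.

\begin{corollary}\label{cor:conj}
Suppose all $b_i\ge0$. Then
\[
0<c_\mm\le\prod_{i=0}^r\binom{n-1-m_i}{k_i}.
\]
Equality holds on the right if and only if $d_1+\dots+d_l\ge l$ for all $l\le n-1$.
\end{corollary}

\begin{proof}
Since $\binom{k_i+b_i}{k_i}=(k_i+1)\cdots(k_i+b_i)/b_i!$, the product equals $\prod_ll^{d_l}/\prod_ib_i!$. Mixed Eulerian numbers are positive. They satisfy $A_{d_1,\dots,d_{n-1}}\le\prod_ll^{d_l}$, with equality exactly under the stated condition (\cite[Theorem 16.3]{Po} and \cite{Liu}).
\end{proof}

The counterexample of \cite{LS} has $n=5$ and $(m_i,k_i)=(4,0),(1,1),(1,1)$. Theorem \ref{thm:blowup} gives $c_\mm=A_{0,2,2,0}/(2!\,2!)=16/4=4$, whereas the conjecture gives $9$. The resulting degree $4!\cdot5\cdot5\cdot4$ agrees with the value found there by excess intersection.

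\end{document}
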